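\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\K}{\mathbf{K}}
\newcommand{\Coalg}{\mathbf{Coalg}}
\def\Sh{{\rm Sh}}
\def\shuffle{\mathbin{\sqcup\!\sqcup}}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}

\title[Natural endomorphisms of shuffles]{Natural endomorphisms of shuffles, seen from the ground field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shuffle algebras, Quasi-shuffles, Formal diffeomorphisms}
\subjclass{05E05, 16T30}

\begin{document}

\begin{abstract}
By a theorem of Foissy, Patras and Thibon, the natural coalgebra endomorphisms of the shuffle algebra over a commutative algebra form a monoid isomorphic to that of formal power series without constant term, under substitution. We give a short proof, in which the isomorphism is evaluation at the ground field followed by transposition. It uses neither cofreeness nor the nonlinear Schur--Weyl duality, and it gives the composition law without any computation of coefficients.
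\end{abstract}

\maketitle

\section*{Introduction}

Words over a commutative algebra $A$ can be multiplied in several ways compatible with deconcatenation, such as the shuffle and the quasi-shuffle. These two products are conjugate under one of the operators that Hoffman attached to formal power series \cite{Hoffman}. Foissy, Patras and Thibon proved that these operators exhaust the coalgebra endomorphisms that are natural in $A$, and that they compose as the series do \cite[Section 2]{fpt}.

Their proof has three ingredients. Cofreeness of the tensor coalgebra reduces the problem to linear maps with values in $A$. The nonlinear Schur--Weyl duality of Novelli, Patras and Thibon \cite{npt} classifies these maps. A summation over compositions then identifies the product of the monoid. The later account of Foissy and Patras \cite[Section 8]{fp} also starts from cofreeness. Hoffman and Ihara \cite[Th.~3.1]{hi} prove the composition law alone, by comparing coefficients, and report an operadic treatment by Yamamoto.

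The present note replaces these three ingredients by one observation: \emph{a natural endomorphism is determined by its value on the ground field $\K$}, because a polynomial is determined by its values. The dual of the tensor coalgebra over $\K$ is $\K[[X]]$, where the endomorphism becomes a substitution. This produces the series and the composition law at the same time.

Several elements of the argument are borrowed. The explicit operators are Hoffman's. The passage from an arbitrary word to a word of indeterminates is the first step of the proof of the duality in \cite{npt}. Reading substitutions as transposes of coalgebra maps is classical in the umbral calculus \cite{rr}. Closest to our point of view, Bouillot, Novelli and Thibon \cite[Section 4]{bnt} obtain Hoffman's operators on quasi-symmetric functions by dualizing a substitution, but they refer to \cite{fpt} for the classification and the composition law. We are not aware of an earlier proof of the classification by restriction to $\K$.

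\section{The shuffle coalgebra and its dual}

Let $\K$ be an infinite field, for instance the rationals as in \cite{fpt}. The letters $A,B$ stand for commutative associative $\K$-algebras. They need not have a unit, and their morphisms need not preserve units. The field $\K$ is one of them, and a \emph{character} of $A$ is any morphism $A\to\K$.

We write $a\cdot b$ for the product in $A$, and $a_1\dots a_n$ for the tensor, or word, $a_1\otimes\dots\otimes a_n$. The space $\Sh(A)=\bigoplus_{n\geq 0}A^{\otimes n}$ is a coalgebra for deconcatenation,
$$\Delta(w)=\sum_{w=uv}u\otimes v,$$
with the projection onto $A^{\otimes 0}=\K$ as counit. As in \cite{fpt}, coalgebra maps preserve the counit and the empty word. A morphism $g:A\to B$, applied to each letter, gives a coalgebra map $\Sh(g)$.

\begin{defi}
We denote by $\Coalg$ the monoid, under composition, of families $\phi=(\phi_A)$ of coalgebra endomorphisms of the $\Sh(A)$ such that $\Sh(g)\circ\phi_A=\phi_B\circ\Sh(g)$ for every morphism $g:A\to B$. The subset $\Coalg_1$ consists of the \emph{tangent-to-identity} families, for which $\phi_A(a)=a$ for all $A$ and all $a\in A$.
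\end{defi}

The dual $\Sh(A)^*$ is a unital algebra for the product
$$(\alpha\beta)(w)=\sum_{w=uv}\alpha(u)\beta(v),$$
and the transpose $\phi_A^*:\alpha\mapsto\alpha\circ\phi_A$ of a coalgebra map is a map of unital algebras. We view a character of $A$ as an element of $\Sh(A)^*$ that vanishes on words of length different from $1$. A product of characters $\chi_1\cdots\chi_m$, $m\geq 0$, is then $\chi_1\otimes\dots\otimes\chi_m$ on $A^{\otimes m}$, and zero on words of any other length.

For $A=\K$, let $X$ be the identity character, and let $e_n$ be the word made of $n$ copies of the unit of $\K$. The $e_n$ form a basis of $\Sh(\K)$ and $X^m(e_n)=\delta_{m,n}$, so that, as algebras,
$$\Sh(\K)^*=\K[[X]].$$

\begin{lemma}\label{sep}
Let $B$ be the algebra of polynomials without constant term in $x_1,\dots,x_n$. An element of $\Sh(B)$ on which all products of characters vanish is zero.
\end{lemma}

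Indeed, its component in $B^{\otimes m}$ is a polynomial in $mn$ variables. Evaluation at a point of $\K^n$ is a character of $B$, and the products of $m$ such characters evaluate this polynomial at all the points of $\K^{mn}$. Since $\K$ is infinite, the polynomial is zero.

\section{Natural endomorphisms and power series}

For $\phi\in\Coalg$, we set
$$P_\phi:=\phi_\K^*(X)\in\K[[X]].$$
The constant term of this series is $X(\phi_\K(e_0))=X(e_0)=0$.

\begin{theo}[Foissy--Patras--Thibon]\label{main}
The map $\phi\mapsto P_\phi$ is an isomorphism from $\Coalg$ onto the monoid $X\K[[X]]$, with product $(P,Q)\mapsto P(Q)$.

It identifies the natural automorphisms with the formal diffeomorphisms, that is, the series with a nonzero coefficient of $X$. In particular, $\Coalg_1$ is a group, isomorphic to $X+X^2\K[[X]]$.
\end{theo}

\emph{The map is a morphism.} The algebra map $\phi_\K^*$ sends $X$ to $P_\phi\in X\K[[X]]$, so it preserves each ideal $X^n\K[[X]]$. The identity
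\begin{equation}\label{subst}
\phi_\K^*(F)=F(P_\phi),
\end{equation}
clear for polynomials, therefore holds modulo every $X^n$ for any series $F$, and so holds exactly. Consequently, $P_{\rm id}=X$ and
$$P_{\phi\circ\psi}=\psi_\K^*(\phi_\K^*(X))=\psi_\K^*(P_\phi)=P_\phi(P_\psi).$$

\medskip
\emph{It is injective.} A character $\chi$ of $A$ satisfies $\chi=X\circ\Sh(\chi)$, so that, by naturality,
\begin{equation}\label{char}
\phi_A^*(\chi)=X\circ\Sh(\chi)\circ\phi_A=X\circ\phi_\K\circ\Sh(\chi)=\Sh(\chi)^*(P_\phi).
\end{equation}
If $P_\phi=P_\psi$, the algebra maps $\phi_A^*$ and $\psi_A^*$ thus agree on characters, and hence on their products. For $B$ as in Lemma \ref{sep}, this gives $\phi_B=\psi_B$. Now, any word $a_1\dots a_n$ over any $A$ is the image of the word $x_1\dots x_n$ under $\Sh(g)$, where $g:B\to A$ is the morphism $x_i\mapsto a_i$. By naturality again, $\phi_A=\psi_A$.

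\medskip
\emph{It is surjective.} Given $P=\sum_{n\geq1}p_nX^n$, let $f(a_1\dots a_n):=p_n\,a_1\cdot\ldots\cdot a_n\in A$. Hoffman's operator is the linear map that fixes the empty word and is otherwise given by
\begin{equation}\label{hoff}
\phi_P(w):=\sum_{w=w_1\dots w_m}f(w_1)\dots f(w_m),
\end{equation}
the sum being over the factorizations of $w$ into nonempty words. It is natural because $f$ is, and it preserves the counit. It is a coalgebra map, because cutting $w$ in two and factorizing each half amounts to factorizing $w$ and cutting the list of factors in two. Finally, only the term $m=1$ has length $1$, so $X(\phi_P(e_n))=p_n$. The series attached to $\phi_P$ is therefore $P$.

\medskip
The remaining assertions follow at once: $P$ is invertible under substitution exactly when $p_1\neq0$, and $\phi_P(a)=p_1a$ for $a\in A$. This proves the theorem.

\medskip
Notice that the hypothesis on $\K$, used only in Lemma \ref{sep}, cannot be dropped. Over a field with $q$ elements, raising each letter to the $q$-th power is a natural coalgebra endomorphism. It differs from every $\phi_P$, since $x_1^q$ is not a scalar multiple of $x_1$.

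\section{Shuffles and quasi-shuffles}

As an illustration, the same argument gives the exponential isomorphism of \cite{Hoffman}, in the generality of \cite[Section 5]{fpt}. Let $\K$ have characteristic zero. The quasi-shuffle product $*$ has the empty word as unit and satisfies, for letters $a,b$ and words $u,v$,
$$au*bv=a(u*bv)+b(au*v)+(a\cdot b)(u*v).$$
Omitting the last term defines the shuffle $\shuffle$. Both products are natural in $A$. We use the known fact that both are coalgebra maps from $\Sh(A)\otimes\Sh(A)$ to $\Sh(A)$; see \cite{Hoffman} and \cite[Lemma 5.2]{npt}.

\begin{prop}
For $E=e^X-1$, we have $\phi_E(u\shuffle v)=\phi_E(u)*\phi_E(v)$.
\end{prop}

The two sides define natural coalgebra maps $\mu,\nu$ from $\Sh(A)\otimes\Sh(A)$ to $\Sh(A)$. The proof of injectivity applies to them, with $\Sh(\chi)\otimes\Sh(\chi)$ on the right of (\ref{char}) and $x_1\dots x_i\otimes x_{i+1}\dots x_n$ in place of $x_1\dots x_n$. It is thus enough to check that $\mu_\K^*(X)=\nu_\K^*(X)$.

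The dual of $\Sh(\K)\otimes\Sh(\K)$ is $\K[[X,Y]]$, with $X^iY^j$ dual to $e_i\otimes e_j$. Reading off the terms of length $1$ in $e_i\shuffle e_j$ and $e_i*e_j$, we see that the transposes of $\shuffle$ and $*$ send $X$ to $X+Y$ and $X+Y+XY$ respectively. As in (\ref{subst}), all the transposes act by substitution, and the identity to be checked is
$$E(X+Y)=E(X)+E(Y)+E(X)E(Y),$$
that is, $e^{X+Y}=e^Xe^Y$. Such addition formulas are used in \cite{bnt} to construct other deformations of the shuffle.

\begin{thebibliography}{9}

\bibitem{bnt} O. Bouillot, J.-C. Novelli and J.-Y. Thibon, \emph{A two-parameter deformation of the quasi-shuffle and new bases of quasi-symmetric functions}, arXiv:2209.13317.

\bibitem{fp} L. Foissy and F. Patras, \emph{Lie theory for quasi-shuffle bialgebras}, arXiv:1605.02444.

\bibitem{fpt} L. Foissy, F. Patras and J.-Y. Thibon, \emph{Deformations of shuffles and quasi-shuffles}, Ann. Inst. Fourier {\bf 66} (2016), 209--237; arXiv:1311.1464.

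\bibitem{Hoffman} M. E. Hoffman, \emph{Quasi-shuffle products}, J. Algebraic Combin. {\bf 11} (2000), 49--68.

\bibitem{hi} M. E. Hoffman and K. Ihara, \emph{Quasi-shuffle products revisited}, J. Algebra {\bf 481} (2017), 293--326.

\bibitem{npt} J.-C. Novelli, F. Patras and J.-Y. Thibon, \emph{Natural endomorphisms of quasi-shuffle Hopf algebras}, Bull. Soc. Math. France {\bf 141} (2013), 107--130.

\bibitem{rr} S. M. Roman and G.-C. Rota, \emph{The umbral calculus}, Adv. Math. {\bf 27} (1978), 95--188.

\end{thebibliography}

\end{document}
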